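\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{{\mathbb C}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Terminating formal models]
{Terminating Formal Models of Berezin-Toeplitz Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formal model of Berezin-Toeplitz quantization on a K\"ahler manifold contains an idempotent, the formal Bergman density. We study the metrics for which this series terminates, that is, for which the Szeg\H{o} kernel has no logarithmic term. We show that termination is equivalent to an exact mean value formula on the sublevel sets of Calabi's diastasis. The idempotent is constant if and only if the volumes of these sets do not depend on their centre. On a compact manifold the mean value formula gives a compactly supported exact reproducing kernel for every power of the quantum line bundle. It follows that a terminating formal model determines the Bergman density up to an exponentially small error with an explicit geometric exponent, which cannot be improved by any constant factor.
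\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a positive Hermitian line bundle on a compact complex manifold $M$ of dimension $m$. Locally its metric is $e^{-\Phi}$, where $\Phi$ is a potential of the K\"ahler form $\omega=\frac{i}{2\pi}\p\bar\p\Phi$. Set $\mu=\omega^m/m!$. Denote by $\Pi^{(N)}$ the orthogonal projector onto the holomorphic sections of $L^{\otimes N}$ and by $\rho_N$ the restriction of its kernel to the diagonal. There is an asymptotic expansion
\begin{equation}\label{E:TYZ}
   \rho_N\sim\sum_{j\geq0}a_jN^{m-j},\quad a_0=1,
\end{equation}
whose coefficients are universal polynomials in the curvature and its covariant derivatives (see \cite{Z}, \cite{Lu}). They are therefore defined on any K\"ahler manifold.

The Toeplitz operators $\Pi^{(N)}\circ f\circ\Pi^{(N)}$ give rise to the Berezin-Toeplitz star product, which was identified in \cite{KSch}. In \cite{K} Karabegov built a formal model of this construction. The role of $\Pi^{(N)}$ in the model is played by an idempotent which is, up to a formal constant factor, the formal function
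\begin{equation}\label{E:eps}
   \e=\sum_{j\geq0}\nu^{j-m}a_j .
\end{equation}
The product $\e\mu$ is a trace density of the star product.

It is natural to ask when this model is exact. We say that $\e$ {\it terminates} if $a_j=0$ for $j>m$. By \cite{LT}, \cite{EXX}, and \cite{PS}, this happens if and only if the Szeg\H{o} kernel of the unit circle bundle of $L^*$ has no logarithmic term. Lu and Tian conjectured that on $\C P^m$ only the Fubini-Study metrics have this property. A special case is that of a constant $\e$, when $\mu$ itself is a trace density. It includes the regular quantizations of Cahen, Gutt, and Rawnsley \cite{CGR}, for which every $\rho_N$ is constant. The known compact regular quantizations are homogeneous (see \cite{ALZ}), and one would like to know whether there are others.

This paper settles neither of these two problems, and its results are more modest. We replace the infinitely many differential equations which they involve by a single exact integral identity, and we use this identity to compare the formal model with the operators $\Pi^{(N)}$.

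In Section \ref{S:mean} we show that $\e$ terminates if and only if the holomorphic functions satisfy a mean value formula of finite order on the sublevel sets of Calabi's diastasis \cite{C}. In Section \ref{S:const} we show that $\e$ is constant if and only if the volumes of these sets do not depend on the centre. On a compact polarized manifold these volumes are then determined by the Hilbert polynomial. In Section \ref{S:berg} we prove that, for a terminating $\e$,
\[
   \limsup_{N\to\infty}\frac1N\log\,\sup_M\Big|\rho_N-\sum_{j\leq m}a_jN^{m-j}\Big|\leq-T,
\]
where $T$ is an injectivity radius defined by the diastasis. For a constant $\e$ we give an exact formula for the defect of the model at every level $N\geq0$.

We start from the asymptotic reproducing property of the Bergman kernel (see \cite{KSch}, \cite{BBS}). The passage from a Laplace integral to the volumes of sublevel sets is classical (see \cite{AGV}). Exponentially small remainders with unspecified exponents are known for all real analytic metrics (see \cite{RSV}, \cite{D1}), and metrics of constant curvature were treated in \cite{HLX} and \cite{D2}. The statements of Section \ref{S:const} are modelled on the mean value characterization of harmonic Riemannian manifolds \cite{W}.

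\section{Formal integrals}

Throughout the paper $M$ is connected and the metric is real analytic. This is no restriction when $\e$ terminates. Indeed, the term of highest order in $a_{m+1}$ is a nonzero multiple of $\Delta^mS$, where $S$ is the scalar curvature \cite{LT}. Thus $a_{m+1}=0$ is an analytic elliptic equation for $\Phi$, and its smooth solutions are analytic \cite{Mor}.

For a real analytic function $f$ we denote by $f(z,\bar w)$ its extension to a neighborhood of the diagonal which is holomorphic in $z$ and antiholomorphic in $w$. The diastasis centered at $y$ is the function
\[
   D_y(z)=\Phi(z,\bar z)+\Phi(y,\bar y)-\Phi(z,\bar y)-\Phi(y,\bar z).
\]
It does not depend on the choice of $\Phi$. In suitable holomorphic coordinates centered at $y$ we have $D_y=|z|^2+O(|z|^3)$. For small $t>0$ let $B_t(y)$ be the component of $\{D_y<t\}$ which contains $y$. For a function $f$ defined near $y$ set
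\[
   V_f(t)=\int_{B_t(y)}f\mu .
\]
Let $I_y(f)$ be the formal series in $\nu$ given by the asymptotic expansion of the integral of $fe^{-D_y/\nu}\mu$ over a small neighborhood of $y$. Its coefficients are distributions of finite order supported at $y$. We extend $I_y$ to formal functions by linearity.

\begin{lemma}\label{L:borel}
If $f$ is real analytic near $y$, then for small $t$ the function $V_f$ is given by a convergent series
\[
   V_f(t)=\sum_{r\geq m}v_rt^r,\mbox{ and }I_y(f)=\sum_{r\geq m}r!\,v_r\nu^r .
\]
\end{lemma}
{\it Proof.} By the analytic Morse lemma there are real coordinates $x\in{\mathbb R}^{2m}$ in which $D_y=|x|^2$. Expand the density of $f\mu$ in a power series and integrate it termwise over the ball $|x|^2<t$. The monomials of odd degree contribute nothing, and those of degree $2d$ contribute multiples of $t^{m+d}$. This gives the first formula. The second one follows from Watson's lemma applied to $\int_0^{t_0}e^{-t/\nu}V_f'(t)\,dt$.

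\begin{lemma}\label{L:unique}
Let $b$ be a formal Laurent series in $\nu$ whose coefficients are germs of holomorphic functions at $y$. If $I_y(q\bar b)=0$ for all holomorphic germs $q$, then $b=0$.
\end{lemma}
{\it Proof.} Use coordinates in which $D_y=|z|^2+O(|z|^3)$. Give the variables $z,\bar z$ weight $1$ and the variable $\nu$ weight $2$. If $b\neq0$, let $\sum_\alpha b_\alpha(\nu)z^\alpha$ be the part of lowest weight of its Taylor series. Rescaling $z$ by $\sqrt\nu$, we see that the term of the corresponding weight in $I_y(z^\alpha\bar b)$ is the Gaussian integral $\alpha!\,\nu^{m+|\alpha|}\overline{b_\alpha}$. Hence all $b_\alpha$ vanish, which is a contradiction.

Set
\[
   a_{j,y}(z)=a_j(z,\bar y)\mbox{ and }\e_y=\sum_{j\geq0}\nu^{j-m}a_{j,y}.
\]
We will use the following local result of \cite{BBS}. The kernel $e^{N\Phi(z,\bar y)}\sum_ja_{j,y}(z)N^{m-j}$, truncated at a sufficiently high order and cut off near $y$, reproduces the local holomorphic sections at $y$ up to an arbitrarily high power of $1/N$, uniformly with respect to their $L^2$-norms. Applying it to the sections $q(z)e^{N\Phi(z,\bar y)}$ we get that
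\begin{equation}\label{E:repr}
   I_y(q\,\overline{\e_y})=q(y)
\end{equation}
for every holomorphic germ $q$. By Lemma \ref{L:unique}, Eqn. (\ref{E:repr}) characterizes $\e_y$.

\section{A mean value formula}\label{S:mean}

\begin{theorem}\label{T:mean}
The idempotent $\e$ terminates if and only if for each $y\in M$ there are holomorphic germs $b_0,\ldots,b_m$ at $y$ such that
\begin{equation}\label{E:mean}
   \sum_{j=0}^m\Big(\frac{d}{dt}\Big)^{m-j}\int_{B_t(y)}q\,\overline{b_j}\,\mu=q(y)
\end{equation}
for every holomorphic germ $q$ and all sufficiently small $t>0$. In this case $b_j=a_{j,y}$.
\end{theorem}
{\it Proof.} Consider the injective linear mapping which sends a convergent series $\sum c_rt^r$ to the formal series $\sum r!\,c_r\nu^r$. By Lemma \ref{L:borel} it sends $V_f$ to $I_y(f)$. Since $V_f=O(t^m)$, it sends the derivative $V_f^{(p)}$ to $\nu^{-p}I_y(f)$ for $0\leq p\leq m$. Therefore Eqn. (\ref{E:mean}) is equivalent to the identity
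\[
   I_y(q\bar b)=q(y),\mbox{ where }b=\sum_{j\leq m}\nu^{j-m}b_j .
\]
By Eqn. (\ref{E:repr}) and Lemma \ref{L:unique}, this identity holds for all $q$ if and only if $b=\e_y$. It remains to notice that $a_j$ vanishes on $M$ if and only if all the germs $a_{j,y}$ vanish.

We will need formula (\ref{E:mean}) on sets of definite size. Assume that $M$ is compact and polarized by $L$. The local functions $e^{\Phi(z,\bar w)}$ define a section $E$ of $L\boxtimes\bar L$ near the diagonal, and $D_w(z)=-\log|E(z,w)|^2$. We call a number $\tau>0$ {\it admissible} if $E$ extends to an open neighborhood $U$ of the diagonal, holomorphically in $z$ and antiholomorphically in $w$, so that the following conditions hold.

\noindent (a) The section $E$ and the determinant of the matrix $(\p_{z^k}\p_{\bar w^l}\log E)$ have no zeros on $U$.

\noindent (b) The function $-\log|E|^2$ is a proper mapping from $U$ to $[0,\tau)$.

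\noindent (c) For each $y$, the only critical point of $D_y$ on $U_y=\{z:(z,y)\in U\}$ is $y$.

All small $\tau$ are admissible. We call the supremum $T\in(0,\infty]$ of the admissible numbers the {\it diastatic injectivity radius}. For $t<\tau$ we set $B_t(y)=\{z\in U_y:D_y(z)<t\}$. The coefficients $a_j$ are polynomials in the inverse metric and the derivatives of the metric. Therefore, by (a), the functions $a_{j,y}$ are holomorphic on $U_y$ and are bounded on compact subsets of $U$ together with their derivatives.

\begin{corollary}\label{C:test}
Assume that $\e$ terminates and that $\tau$ is admissible. Let $q$ be a holomorphic function on $U_y$ and $\psi$ a smooth function on $[0,\tau)$ with compact support. Then
\begin{equation}\label{E:test}
   \sum_{j=0}^m(-1)^{m-j}\int_{U_y}\psi^{(m-j)}(D_y)\,q\,\overline{a_{j,y}}\,\mu=\psi(0)\,q(y).
\end{equation}
\end{corollary}
{\it Proof.} By (b) and (c), the function $D_y$ is a proper real analytic submersion over $(0,\tau)$. Hence $V_f$ is real analytic on $(0,\tau)$ for any real analytic function $f$ on $U_y$, and Eqn. (\ref{E:mean}) holds for all $t<\tau$. Multiply it by $-\psi'(t)$ and integrate in $t$. For $p\leq m$ we have
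\[
   -\int_0^\tau\psi'\,V_f^{(p)}dt=(-1)^p\int_0^\tau\psi^{(p)}\,V_f'\,dt=(-1)^p\int_{U_y}\psi^{(p)}(D_y)f\mu .
\]
The boundary terms at $t=0$ vanish because $V_f=O(t^m)$. This proves the Corollary.

\section{Constant idempotents}\label{S:const}

In the next theorem $M$ need not be compact or polarized. Conditions (ii)--(iv) are understood locally in $y$ and for sufficiently small $t$.

\begin{theorem}\label{T:const}
The following conditions are equivalent.

\noindent {\rm (i)} All coefficients $a_j$ are constant.

\noindent {\rm (ii)} The volume $V(t)$ of $B_t(y)$ does not depend on $y$.

\noindent {\rm (iii)} For each $y$, the mean value of any holomorphic function $q$ over $B_t(y)$ equals $q(y)$.

\noindent {\rm (iv)} For each $y$, each convex function $\theta$ on ${\mathbb R}$, and each holomorphic function $q$ with $q(y)=0$,
\[
   \int_{B_t(y)}\theta(D_y+{\rm Re}\,q)\,\mu\geq\int_{B_t(y)}\theta(D_y)\,\mu .
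\]
\end{theorem}
{\it Proof.} Assume (i). Then $\e_y=\e$ is a formal constant, and Eqn. (\ref{E:repr}) gives
\begin{equation}\label{E:inv}
   I_y(q)=q(y)/\e .
\end{equation}
Conditions (ii) and (iii) follow from Lemma \ref{L:borel}.

Assume (iii). Then $I_y(q)=I_y(1)q(y)$, so $\e_y=1/I_y(1)$ by Lemma \ref{L:unique}. Thus $a_j(z,\bar y)$ does not depend on $z$. Since $a_j$ is real, $a_j(z,\bar y)$ does not depend on $y$ either, and (i) holds.

Next we show that (ii) implies (iii). By Lemma \ref{L:borel}, $c=I_y(1)$ is a formal constant. We work on a coordinate chart and consider polynomials $f$ in $\nu$ whose coefficients are real analytic functions of $(y,z)$, defined near the diagonal and holomorphic in $z$. Call $f$ {\it good} if
\begin{equation}\label{E:good}
   I_y\big(f(y,\cdot)\big)=c\,f(y,y)
\end{equation}
for all $y$. The unit constant is good. Set
\[
   u_l(y,z)=-\frac{\p D_y(z)}{\p\bar y^l}=\frac{\p\Phi}{\p\bar y^l}(z,\bar y)-\frac{\p\Phi}{\p\bar y^l}(y,\bar y).
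\]
For a fixed $y$ the functions $u_1,\ldots,u_m$ are holomorphic coordinates centered at $y$. Apply $\nu\,\p/\p\bar y^l$ to Eqn. (\ref{E:good}). Since $f$ is holomorphic in $z$ and $u_l(y,y)=0$, we find that
\[
   \nu\frac{\p f}{\p\bar y^l}+u_lf
\]
is good. By induction, for every multi-index $\alpha$ there is a good function of the form $u^\alpha+O(\nu)$.

Now fix $y$ and consider the functional $q\mapsto I_y(q)-c\,q(y)$ on the holomorphic germs. If it is not zero, then its first nonzero coefficient with respect to $\nu$ annihilates every monomial $u^\alpha$. This coefficient depends only on a finite jet of $q$ at $y$, so it vanishes, which is a contradiction. Hence $I_y(q)=I_y(1)q(y)$, and (iii) follows from Lemma \ref{L:borel}.

Finally, differentiating (iii) in $t$ we see that ${\rm Re}\,q$ has mean value zero on each level set of $D_y$ with respect to the measure $\mu/dD_y$, provided that $q(y)=0$. Jensen's inequality on each level set gives (iv). Conversely, taking $\theta(x)=x$ in (iv) and the functions $\pm q,\pm iq$ in place of $q$, we obtain (iii).

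\begin{corollary}\label{C:vol}
Let $M$ be compact and polarized by $L$, and assume that $\e$ is constant. Denote by $P$ the polynomial such that $P(N)=\chi(M,L^{\otimes N})/\mu(M)$. Then $\e=P(1/\nu)$. For $t<T$ the volume $V(t)$ of $B_t(y)$ is the solution of the problem
\begin{equation}\label{E:ode}
   P\Big(\frac{d}{dt}\Big)V=1,\quad V(0)=\ldots=V^{(m-1)}(0)=0,
\end{equation}
and condition {\rm (iii)} holds for the functions holomorphic on $B_t(y)$ and continuous on its closure.
\end{corollary}
{\it Proof.} For large $N$ the integral of $\rho_N$ equals $\chi(M,L^{\otimes N})$. Integrating (\ref{E:TYZ}) we get that $\e=P(1/\nu)$, so $\e$ terminates. Eqn. (\ref{E:ode}) is Eqn. (\ref{E:mean}) with $q=1$. Both it and the identity $V_q=q(y)V$ extend from small $t$ by analyticity, as in Corollary \ref{C:test}.

For example, $P(N)=(N+1)\cdots(N+m)$ for the hyperplane bundle on $\C P^m$, and $V(t)=(1-e^{-t})^m/m!$.

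\section{The Bergman projector}\label{S:berg}

In this section $M$ is compact and polarized by $L$. Let $\tau$ be admissible. Choosing a unit vector in the fibre of $\bar L$ at $y$, we obtain from $E(\cdot,y)$ a nonvanishing holomorphic section $e_y$ of $L$ on $U_y$ such that $|e_y|^2=e^{-D_y}$. Every holomorphic section of $L^{\otimes N}$ on $U_y$ has the form $\sigma=q\,e_y^N$ with a holomorphic function $q$.

Denote by $p_y$ the coherent state at $y$. It is the global holomorphic section of $L^{\otimes N}$ such that $\langle\sigma,p_y\rangle=q(y)$ for all global holomorphic sections $\sigma$. Thus $\|p_y\|^2=\rho_N(y)$.

Assume that $\e$ terminates. We can then substitute $\nu=1/N$ in the formal model. Set
\[
   \e_N=\sum_{j=0}^ma_jN^{m-j}\mbox{ and }k_y=\sum_{j=0}^mN^{m-j}a_{j,y}\,e_y^N .
\]
Fix a smooth real function $\eta$ on $[0,\tau)$ with compact support which equals $1$ on an interval $[0,\tau_0]$, where $\tau_0>0$. Define a smooth global section of $L^{\otimes N}$, supported in $U_y$, by the formula
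\[
   \tilde k_y=\sum_{j=0}^m\Big(\Big(N-\frac{d}{dt}\Big)^{m-j}\eta\Big)(D_y)\;a_{j,y}\,e_y^N .
\]
It coincides with $k_y$ on $B_{\tau_0}(y)$.

\begin{theorem}\label{T:rate}
Assume that $\e$ terminates. Then
\begin{equation}\label{E:exact}
   \Pi^{(N)}\tilde k_y=p_y
\end{equation}
for every $N\geq0$ and every $y\in M$. There is a constant $C$ such that
\begin{equation}\label{E:bounds}
   \|p_y-\tilde k_y\|^2+|\rho_N(y)-\e_N(y)|\leq CN^{2m}e^{-N\tau_0}
\end{equation}
for all $y$ and all $N\geq1$. Consequently,
\begin{equation}\label{E:rate}
   \limsup_{N\to\infty}\frac1N\log\,\sup_M|\rho_N-\e_N|\leq-T .
\end{equation}
\end{theorem}
{\it Proof.} Apply Eqn. (\ref{E:test}) to $\psi(t)=\eta(t)e^{-Nt}$. Since
\[
   (-1)^p\psi^{(p)}=e^{-Nt}\Big(N-\frac{d}{dt}\Big)^p\eta,
\]
we get that
\begin{equation}\label{E:local}
   \langle q\,e_y^N,\tilde k_y\rangle=q(y)
\end{equation}
for every holomorphic function $q$ on $U_y$. Restricting this identity to the global sections we obtain Eqn. (\ref{E:exact}). In particular,
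\begin{equation}\label{E:pyth}
   \|\tilde k_y\|^2=\rho_N(y)+\|\tilde k_y-p_y\|^2 .
\end{equation}

On the set where $D_y\geq\tau_0$ and $D_y\in{\rm supp}\,\eta$, the pointwise norms of $k_y$, $\tilde k_y$, and $\bar\p\tilde k_y$ are $O(N^me^{-N\tau_0/2})$, uniformly in $y$. Applying Eqn. (\ref{E:local}) to the local section $k_y$ we get that $\langle k_y,\tilde k_y\rangle=\e_N(y)$. Therefore
\begin{equation}\label{E:diff}
   \|\tilde k_y\|^2-\e_N(y)=\langle\tilde k_y-k_y,\tilde k_y\rangle=O(N^{2m}e^{-N\tau_0}),
\end{equation}
because the integrand vanishes outside that set. The form $\bar\p\tilde k_y$ is supported in the same set. For large $N$, H\"ormander's estimate \cite{H} and Eqn. (\ref{E:exact}) give
\begin{equation}\label{E:horm}
   \|\tilde k_y-p_y\|^2\leq\frac{C}{N}\|\bar\p\tilde k_y\|^2=O(N^{2m-1}e^{-N\tau_0}).
\end{equation}
Eqns. (\ref{E:pyth}), (\ref{E:diff}), and (\ref{E:horm}) imply (\ref{E:bounds}) for large $N$. The remaining finitely many values of $N$ are absorbed in the constant. Since $\tau_0$ can be any positive number less than $T$, we obtain (\ref{E:rate}).

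{\it Remark.} The number $T$ in (\ref{E:rate}) cannot be replaced with $cT$ for any universal constant $c>1$. Let $M$ be a compact hyperbolic surface with fundamental group $\Gamma$ and systole $\ell$, and let $L$ be its canonical bundle. On the unit disc $\Phi=-2\log(1-|z|^2)$ and $D_y(z)=4\log\cosh(d(y,z)/2)$, where $d$ is the hyperbolic distance. Hence $T\geq4\log\cosh(\ell/4)$. For $N\geq2$ the Bergman kernel of $M$ is the Poincar\'e series of that of the disc, so that
\[
   \rho_N(y)=\Big(N-\frac12\Big)\sum_{\gamma\in\Gamma}w_\gamma(y)^N,\quad|w_\gamma(y)|=\cosh^{-2}\big(d(y,\gamma y)/2\big).
\]
The term with $\gamma=1$ is $\e_N$. The generating function of the power sums $\sum_{\gamma\neq1}w_\gamma^N$ has a pole at each of the points $1/w_\gamma$. Taking $y$ on a shortest closed geodesic, we see that the left-hand side of (\ref{E:rate}) is at least $-2\log\cosh(\ell/2)$. The ratio of $2\log\cosh(\ell/2)$ to $4\log\cosh(\ell/4)$ tends to $1$ as $\ell\to\infty$. There are surfaces with arbitrarily large systole, because surface groups are residually finite.

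When $\e$ is constant, the estimate (\ref{E:bounds}) has an exact counterpart. For $0<t<T$ set
\[
   J_N(t)=\int_0^te^{-Ns}V'(s)\,ds .
\]
By Corollary \ref{C:vol}, this number depends only on $N$, $t$, and the Hilbert polynomial. Introduce the defect
\[
   \delta_N(t,y)=\int_{B_t(y)}\big|p_y-\rho_N(y)e_y^N\big|^2\mu+\int_{M\setminus B_t(y)}|p_y|^2\mu .
\]
Denote by $d_N$ the dimension of the space of holomorphic sections of $L^{\otimes N}$ and set $\bar\rho_N=d_N/\mu(M)$.

\begin{theorem}\label{T:defect}
Assume that $\e$ is constant. For all $N\geq0$, $0<t<T$, and $y\in M$,
\begin{equation}\label{E:point}
   \delta_N(t,y)=\rho_N(y)\big(1-J_N(t)\rho_N(y)\big).
\end{equation}
In particular, $\rho_N\leq1/J_N(t)$. Moreover,
\begin{equation}\label{E:trace}
   \int_M\delta_N(t,\cdot)\,\mu+J_N(t)\int_M(\rho_N-\bar\rho_N)^2\mu=d_N\big(1-J_N(t)\bar\rho_N\big).
\end{equation}
\end{theorem}
{\it Proof.} On $B_t(y)$ write $p_y=q\,e_y^N$, so that $q(y)=\rho_N(y)$. By Corollary \ref{C:vol}, the function $q-q(y)$ has mean value zero on each level set $\{D_y=s\}$ with $s\leq t$. Hence $p_y-\rho_N(y)e_y^N$ is orthogonal to $e_y^N$ on $B_t(y)$, and
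\[
   \int_{B_t(y)}|p_y|^2\mu=\rho_N(y)^2J_N(t)+\int_{B_t(y)}\big|p_y-\rho_N(y)e_y^N\big|^2\mu .
\]
Adding the integral of $|p_y|^2$ over the complement of $B_t(y)$ and using that $\|p_y\|^2=\rho_N(y)$, we obtain Eqn. (\ref{E:point}). Integrating it over $y$ we obtain Eqn. (\ref{E:trace}), since $\int_M\rho_N\,\mu=d_N$.

Theorem \ref{T:defect} has the following
\begin{corollary}
Assume that $\e$ is constant and $T=\infty$. Then $0<P(N)$ and $\rho_N\leq P(N)$ for every $N\geq1$. The identity $\rho_N=P(N)$ holds whenever $d_N=\chi(M,L^{\otimes N})$, and in particular for all large $N$.
\end{corollary}
{\it Proof.} The function $V$ is increasing and bounded by $\mu(M)$, so its Laplace transform $\hat V$ is holomorphic for ${\rm Re}\,s>0$. Eqn. (\ref{E:ode}) gives $sP(s)\hat V(s)=1$ for large $s$, and hence for all $s>0$. Thus $J_N(t)\to N\hat V(N)=1/P(N)$ as $t\to\infty$. It follows that $P(N)>0$ and, by Theorem \ref{T:defect}, that $\rho_N\leq P(N)$. If $d_N=\chi(M,L^{\otimes N})$, the two sides of this inequality have the same integral and therefore coincide.

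\end{document}
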